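\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}_\rho}
\newcommand{\RE}{\operatorname{Re}}

\title[The discrete Jacobi heat semigroup]{The discrete Jacobi heat semigroup: \\ sharp kernel estimates and \\ a characterization of the weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the heat semigroup generated by the three-term recurrence relation of the normalized Jacobi polynomials of order $(\alpha,\beta)$, in the whole range $\alpha,\beta>-1$. We determine its kernel up to multiplicative constants, for all times and all pairs of points. This is a particular case of a theorem on Jacobi matrices whose entries converge at a quadratic rate. We then characterize the weights for which the heat and Poisson maximal operators are of strong or of weak type $(p,p)$, for every $1\le p<\infty$. Finally, we do the same for the $\rho$-variation of the heat semigroup, where the weak type condition changes at $p=\rho$. The earlier results gave the sufficiency of Muckenhoupt's condition for $\alpha,\beta\ge-1/2$.
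\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha,\beta>-1$ and $\N=\{0,1,2,\dots\}$. We denote by $p_n^{(\alpha,\beta)}$, $n\in\N$, the polynomials with positive leading coefficient which are orthonormal on $[-1,1]$ with respect to $d\mu_{\alpha,\beta}(x)=(1-x)^\alpha(1+x)^\beta\,dx$. As sequences in $n$, they are eigenfunctions, with eigenvalue $x$, of the operator
\[
J^{(\alpha,\beta)}f(n)=a_{n-1}f(n-1)+b_nf(n)+a_nf(n+1),\qquad a_{-1}=0.
\]
Here $a_n>0$ for $n\in\N$ and, with $s_n=2n+\alpha+\beta+2$,
\begin{equation}
\label{eq:ab}
a_n^2=\frac{(s_n^2-(\alpha+\beta)^2)(s_n^2-(\alpha-\beta)^2)}{4s_n^2(s_n^2-1)},\qquad b_n=\frac{\beta^2-\alpha^2}{s_n(s_n-2)},\qquad n\ge1.
\end{equation}
The heat semigroup $W_t^{(\alpha,\beta)}=e^{t(J^{(\alpha,\beta)}-I)}$ has the kernel
\[
K_t^{(\alpha,\beta)}(n,m)=\int_{-1}^1e^{-t(1-x)}p_n^{(\alpha,\beta)}(x)p_m^{(\alpha,\beta)}(x)\,d\mu_{\alpha,\beta}(x).
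\]
Dropping the superscripts, the Poisson semigroup is
\begin{equation}
\label{eq:poisson}
P_tf(n)=\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-u}}{\sqrt u}\,W_{t^2/(4u)}f(n)\,du.
\end{equation}
We are interested in $W_\ast f=\sup_{t>0}|W_tf|$, in $P_\ast f=\sup_{t>0}|P_tf|$ and, for $2<\rho<\infty$, in the variation operator
\[
\V f(n)=\sup_{0<t_0<\dots<t_k}\Bigg(\sum_{i=1}^k|W_{t_i}f(n)-W_{t_{i-1}}f(n)|^\rho\Bigg)^{1/\rho}.
\]

Weighted inequalities for maximal operators of this kind were obtained in \cite{CGRTV} for the discrete Laplacian and in \cite{BCFR} for ultraspherical expansions. Arenas, Ciaurri, and Labarga \cite[Theorem~4.1]{ACL} proved that, for $\alpha,\beta\ge-1/2$, the operator $W_\ast$ is bounded on $\ell^p(w)$ when $1<p<\infty$ and $w$ is in the Muckenhoupt class $A_p(\N)$, and is of weak type $(1,1)$ when $w\in A_1(\N)$. Betancor and De Le\'on-Contreras \cite[Theorem~1.1]{BD} extended this to $\V$ under the same hypotheses. (They also treat oscillation and jumps, which we do not consider.) Our purpose is to remove the restriction on the parameters and to replace these sufficient conditions by necessary and sufficient ones.

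The basic result is that, for all $\alpha,\beta>-1$, $t>0$, and $n,m\in\N$,
\begin{equation}
\label{eq:intro}
K_t^{(\alpha,\beta)}(n,m)\sim\left(1+\frac{t}{(n+1)(m+1)}\right)^{-\alpha-1/2}e^{-t}I_{|n-m|}(t),
\end{equation}
where $I_d$ is the modified Bessel function. Thus the kernel is comparable to that of the discrete Laplacian times an explicit boundary factor which does not involve $\beta$. Gaussian bounds with different constants in the upper and lower exponents could be derived from Delmotte's theorem \cite{Delmotte} after conjugating by $p_n^{(\alpha,\beta)}(1)$, a conjugation already used in \cite{BD}. In \eqref{eq:intro} there is no such loss. It is the discrete counterpart of the sharp bounds of Nowak, Sj\"ogren, and Szarek \cite{NSS} for the Jacobi heat kernel on $[-1,1]$. We prove it in Section~\ref{sec:kernel} for a class of Jacobi matrices, and in Section~\ref{sec:Jacobi} we deduce that $W_\ast$ and $P_\ast$ are pointwise comparable to an averaging maximal operator.

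To describe the weights, we put
\[
\gamma=\alpha+\tfrac12>-\tfrac12,\qquad h(n)=(n+1)^\gamma,\qquad \nu(Y)=\sum_{n\in Y}h(n)^2.
\]
A weight is a positive sequence $w$. We write $w(Y)=\sum_{n\in Y}w(n)$ and
\[
\|f\|_{\ell^p(w)}=\Bigg(\sum_{n\in\N}|f(n)|^pw(n)\Bigg)^{1/p},\qquad \|f\|_{\ell^{p,\infty}(w)}=\sup_{s>0}s\,w(\{|f|>s\})^{1/p},
\]
with $\ell^\infty(w)=\ell^\infty$. For $1\le p<\infty$ and $1/p+1/p'=1$, the classes $A_p^\gamma$ and $A_p^{\gamma,\ast}$ are defined, respectively, by
\begin{align}
\|h\chi_Y\|_{\ell^p(w)}\,\|hw^{-1}\chi_Y\|_{\ell^{p'}(w)}&\le C\nu(Y),\label{eq:Ap}\\
\|h\chi_Y\|_{\ell^{p,\infty}(w)}\,\|hw^{-1}\chi_Y\|_{\ell^{p'}(w)}&\le C\nu(Y),\label{eq:Apstar}
\end{align}
for all finite intervals $Y\subset\N$. For $\gamma=0$ both classes equal $A_p(\N)$. We show in Section~\ref{sec:max} that $W_\ast$ and $P_\ast$ are of strong type $(p,p)$, $p>1$, exactly when $w\in A_p^\gamma$, and of weak type $(p,p)$, $p\ge1$, exactly when $w\in A_p^{\gamma,\ast}$ (Theorem~\ref{th:max}). The same holds for $\V$, except that for $p>\rho$ the weak type already forces $w\in A_p^\gamma$ (Theorem~\ref{th:var}). The proofs of the lemmas are collected in Section~\ref{sec:tech}.

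Condition \eqref{eq:Ap} says that $wh^{p-2}$ is a Muckenhoupt weight for the measure $\nu$. Related classes occur in the continuous Bessel setting \cite{AK,LLLS}, where the power weights for the maximal operators were determined in \cite{BHNV}. Condition \eqref{eq:Apstar} is modelled on a condition of Muckenhoupt and Wheeden \cite{MW} for multiplier weak type inequalities, whose sufficiency for the Hardy--Littlewood operator and $p>1$ is due to Sweeting \cite{Sweeting}.

The letters $C$ and $c$ stand for positive constants, which may depend on the Jacobi matrix and, in weighted inequalities, on $p$, $\rho$, and $w$. We write $A\sim B$ when $cB\le A\le CB$.

\section{The heat kernel for Jacobi matrices}
\label{sec:kernel}

Let $J$ be a Jacobi matrix with off-diagonal entries $a_n>0$ and diagonal entries $b_n\in\mathbb{R}$. Let $\mu$ be its spectral measure (in any normalization) and $p_n$ the orthonormal polynomials. We assume that, for some $\gamma>-1/2$,
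\begin{equation}
\label{eq:H}
|2a_n-1|+|b_n|\le\frac{C}{(n+1)^2},\qquad \varphi_n:=p_n(1)\sim h(n)=(n+1)^\gamma,\qquad n\in\N.
\end{equation}
Since $J\varphi=\varphi$, expanding the squares shows that, for real $f\in\ell^2$,
\begin{equation}
\label{eq:form}
\mathcal{E}(f):=\langle(I-J)f,f\rangle=\sum_{k=0}^\infty a_k\varphi_k\varphi_{k+1}\left(\frac{f(k+1)}{\varphi_{k+1}}-\frac{f(k)}{\varphi_k}\right)^2.
\end{equation}
In particular $J\le I$. Let $K_t(n,m)$ be the kernel of $W_t=e^{t(J-I)}$. If $\kappa$ is so large that $J+\kappa I$ has non-negative entries, the series
\begin{equation}
\label{eq:series}
K_t(n,m)=e^{-(1+\kappa)t}\sum_{j=0}^\infty\frac{t^j}{j!}(J+\kappa I)^j(n,m)
\end{equation}
shows that $K_t(n,m)>0$ for $t>0$.

\begin{thm}
\label{th:kernel}
Under the hypotheses \eqref{eq:H}, for $t>0$ and $n,m\in\N$,
\begin{equation}
\label{eq:kernel}
K_t(n,m)\sim\left(1+\frac{t}{(n+1)(m+1)}\right)^{-\gamma}e^{-t}I_{|n-m|}(t).
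\end{equation}
\end{thm}

We shall use the known estimate (see \cite{Paltsev}, or \cite[\S10.30 and (10.41.3)]{NIST})
\begin{equation}
\label{eq:bessel}
e^{-t}I_d(t)\sim\frac{\exp\big(\min_{s\ge0}\{t(\cosh s-1)-ds\}\big)}{(1+t^2+d^2)^{1/4}},\qquad t>0,\quad d\in\N.
\end{equation}
The minimum is attained when $\sinh s=d/t$, and it lies in $[-d^2/t,0]$. Hence, for each fixed $\Lambda$,
\begin{equation}
\label{eq:bessel-near}
e^{-t}I_d(t)\sim t^{-1/2},\qquad t\ge1/2,\quad d\le\Lambda\sqrt t.
\end{equation}

The proof of the theorem follows the classical scheme of exponential tilting and a local limit estimate, applied in the time variable. For $\RE z>1$, let
\[
G_z(n,m)=(z-J)^{-1}(n,m)=\int_0^\infty e^{-(z-1)t}K_t(n,m)\,dt.
\]
We write $z=\cosh\zeta$, with $\sigma=\RE\zeta>0$ and $|\operatorname{Im}\zeta|<\pi/2$. To each $\lambda>0$ we associate $\xi>0$, $\eta$, and $R\ge1$ by
\begin{equation}
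\label{eq:param}
\cosh\xi=1+\lambda,\qquad \eta=\tanh\frac\xi2=\sqrt{\frac{\lambda}{\lambda+2}}=\frac{\lambda}{\sinh\xi},\qquad R=\lfloor1/\eta\rfloor.
\end{equation}
The next two lemmas are proved in Section~\ref{sec:tech}.

\begin{lem}
\label{lem:res}
Let $\lambda>0$, $n\in\N$, $\ell=\max\{n,R-1\}$, and $m\ge\ell$. The function $\Phi(z)=e^{(m-\ell)\zeta}G_z(n,m)$ satisfies, uniformly in $\lambda$, $n$, and $m$,
\[
\sup_{\RE z\ge1+\lambda/2}|\Phi(z)|\sim\Phi(1+\lambda)\sim\frac{h(n)}{h(\ell)\sinh\xi}.
\]
\end{lem}

\begin{lem}
\label{lem:diag}
For $t\ge1$ and $n\in\N$,
\[
K_t(n,n)\le Ct^{-1/2}\left(1+\frac{\sqrt t}{n+1}\right)^{-2\gamma}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:kernel}]
By symmetry we may suppose that $d=m-n\ge0$. We put $N=n+1$ and $M=m+1$, and let $L\ge32$ be a constant to be fixed in the first case.

\emph{Case 1: $d^2\ge L(t+d)$.} Choose $\lambda$ so that $\sinh\xi=d/t$. Then
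\[
d/\eta=t+\sqrt{t^2+d^2}\le2(t+d),
\]
so $d\eta\ge L/2\ge16$, $R\le d/16$, and $m\ge\ell$. Let $z_0=1+\lambda$ and
\[
A(z)=e^{d\zeta}G_z(n,m)=e^{(\ell-n)\zeta}\Phi(z).
\]
We have $0\le\ell-n\le R-1$. Also $(R-1)\xi\le C$, since $\xi\sim\eta$ when $R\ge2$. By Lemma~\ref{lem:res},
\begin{equation}
\label{eq:A}
A(z_0)\sim\frac{h(n)}{h(\ell)}\,\frac td,\qquad |A(z)|\le CA(z_0)e^{(\ell-n)(\sigma-\xi)},\quad\RE z\ge1+\frac\lambda2.
\end{equation}
In the disc $|z-z_0|\le\lambda/2$ we have $|d\zeta/dz|=|z^2-1|^{-1/2}\le2/\sinh\xi$. Therefore $|\zeta-\xi|\le\eta$ and $|A(z)|\le CA(z_0)$ there.

From now on $z=z_0+i\lambda y$, with $y\in\mathbb{R}$. Since $2\cosh\sigma=|z-1|+|z+1|$,
\[
\cosh\sigma-1\ge\frac\lambda2\left(1+\sqrt{1+y^2}\right)\ge(\cosh\xi-1)(1+y^2)^{1/4}.
\]
The derivative of $\log(\cosh s-1)$ is $\coth(s/2)$, which is at most $1/\eta$ for $s\ge\xi$. So
\begin{equation}
\label{eq:decay}
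\sigma-\xi\ge\frac\eta4\log(1+y^2).
\end{equation}
Schwarz's lemma for $|y|\le1/2$, and \eqref{eq:A} for $|y|>1/2$, give
\begin{equation}
\label{eq:lip}
|A(z)-A(z_0)|\le CA(z_0)\,|y|\,e^{R(\sigma-\xi)}.
\end{equation}

Now we use the Laplace transform $\int_0^\infty e^{-zs}\frac ds I_d(s)\,ds=e^{-d\zeta}$. Both $e^{-d\zeta}$ and $G_z(n,m)$ are integrable on the line $\RE z=z_0$, so inversion yields
\[
K_t(n,m)-A(z_0)\frac dt\,e^{-t}I_d(t)=\frac{\lambda}{2\pi}\int_{\mathbb{R}}e^{t(z-1)-d\zeta}\big(A(z)-A(z_0)\big)\,dy.
\]
By \eqref{eq:decay}, \eqref{eq:lip}, and $R\le d/2$, the modulus of the right-hand side is at most
\[
CA(z_0)\lambda e^{t\lambda-d\xi}\int_{\mathbb{R}}\frac{|y|\,dy}{(1+y^2)^{d\eta/8}}\le CA(z_0)\frac{\lambda e^{t\lambda-d\xi}}{d\eta}.
\]
On the other hand, \eqref{eq:bessel}, $d/t=\lambda/\eta$, and $\sqrt{t^2+d^2}\sim d/\eta$ give
\[
\frac dt\,e^{-t}I_d(t)\sim\frac{\lambda e^{t\lambda-d\xi}}{\sqrt{d\eta}}.
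\]
The relative error is thus at most $C/\sqrt{d\eta}$, with $C$ independent of $L$. We fix $L$ so that it is less than $1/2$, and conclude that
\[
K_t(n,m)\sim\frac{h(n)}{h(\ell)}\,e^{-t}I_d(t).
\]
As $R\sim1+t/d$, we have
\[
\frac{\ell+1}{N}=\max\left\{1,\frac RN\right\}\sim1+\frac{t}{dN}\sim1+\frac{t}{NM}.
\]
For the last step, note that $d\sim M$ if $d\ge N$, while both quantities are bounded if $d<N$, because $t\le d^2$. This proves \eqref{eq:kernel} in this case.

\emph{Case 2: $d^2<L(t+d)$ and $t\le1$.} Here $d\le L+1$. In \eqref{eq:series} the terms with $j<d$ vanish, and the term with $j=d$ equals $a_n\cdots a_{m-1}t^d/d!$. Hence both sides of \eqref{eq:kernel} are comparable to $t^d$.

\emph{Case 3: $d^2<L(t+d)$ and $t\ge1$.} Here $d\le(L+1)\sqrt t$. It follows that
\[
\frac{\sqrt t}M\le\frac{\sqrt t}{N}\le\frac{\sqrt t}M+\frac{(L+1)t}{NM}\le C\left(1+\frac t{NM}\right),
\]
and so $1+t/(NM)\sim(1+\sqrt t/N)(1+\sqrt t/M)$. In view of \eqref{eq:bessel-near}, we have to show that
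\[
K_t(n,m)\sim t^{-1/2}\theta(n)\theta(m),\qquad\theta(k)=\left(1+\frac{\sqrt t}{k+1}\right)^{-\gamma}.
\]
The upper bound follows from $K_t(n,m)^2\le K_t(n,n)K_t(m,m)$ and Lemma~\ref{lem:diag}. For the lower bound, let $2L\sqrt t\le k-m\le3L\sqrt t$. Case~1 applies at time $t/2$ to the pairs $(n,k)$ and $(m,k)$, and $k+1\sim N+\sqrt t\sim M+\sqrt t$. Since $1+t/(N(N+\sqrt t))\sim1+\sqrt t/N$, and likewise for $M$, we get from \eqref{eq:bessel-near} that
\[
K_{t/2}(n,k)\sim t^{-1/2}\theta(n),\qquad K_{t/2}(k,m)\sim t^{-1/2}\theta(m).
\]
There are at least $\sqrt t$ such values of $k$, and the identity $K_t(n,m)=\sum_kK_{t/2}(n,k)K_{t/2}(k,m)$ finishes the proof.
\end{proof}

\section{Two consequences for the heat semigroup $W_t^{(\alpha,\beta)}$}
\label{sec:Jacobi}

\subsection{Kernel estimates}
The matrix $J^{(\alpha,\beta)}$ satisfies the first condition in \eqref{eq:H} by \eqref{eq:ab}. Moreover, by \cite[(4.1.1) and (4.3.3)]{Szego}, for $n\ge1$,
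\[
p_n^{(\alpha,\beta)}(1)=\binom{n+\alpha}{n}\sqrt{\frac{(2n+\alpha+\beta+1)\,n!\,\Gamma(n+\alpha+\beta+1)}{2^{\alpha+\beta+1}\Gamma(n+\alpha+1)\Gamma(n+\beta+1)}}\sim(n+1)^{\alpha+1/2}.
\]
So Theorem~\ref{th:kernel} applies with $\gamma=\alpha+1/2$.

\begin{cor}
The estimate \eqref{eq:intro} holds for all $\alpha,\beta>-1$.
\end{cor}

Only \eqref{eq:H} is used in the rest of the paper, so all the results below are valid for the matrices of Section~\ref{sec:kernel} as well.

Let $B(n,r)=\{m\in\N:|m-n|\le r\}$. Since $2\gamma>-1$, we have, for integers $0\le a\le b$ and for $r\ge1$,
\begin{equation}
\label{eq:vol}
\nu([a,b])\sim(b-a+1)(b+1)^{2\gamma},\qquad\nu(B(n,r))\sim r(n+r)^{2\gamma}.
\end{equation}
In particular, with $\varepsilon=\min\{1,2\gamma+1\}>0$,
\begin{equation}
\label{eq:doubling}
c\left(\frac sr\right)^{\varepsilon}\le\frac{\nu(B(n,s))}{\nu(B(n,r))}\le C\left(\frac sr\right)^{1+2|\gamma|},\qquad1\le r\le s.
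\end{equation}
The following consequence of Theorem~\ref{th:kernel} is proved in the last section.

\begin{lem}
\label{lem:gauss}
Let $\tau=1+\sqrt t$ and $\Gamma_t(n,m)=h(n)h(m)/\nu(B(n,\tau))$. Then
\begin{equation}
\label{eq:upper}
|\partial_t^iK_t(n,m)|\le C\tau^{-2i}\,\Gamma_t(n,m)\,e^{-c|n-m|/\tau},\qquad t>0,\quad i=0,1,2,
\end{equation}
and
\begin{equation}
\label{eq:lower}
K_t(n,m)\ge c\,\Gamma_t(n,m),\qquad t\ge1,\quad|n-m|\le4\sqrt t.
\end{equation}
\end{lem}

\subsection{A pointwise description of the maximal operators}
We define
\[
\M f(n)=\sup_{Y\ni n}\frac{h(n)}{\nu(Y)}\sum_{m\in Y}h(m)|f(m)|,
\]
where the supremum runs over the finite intervals of $\N$ containing $n$.

\begin{propo}
\label{propo:point}
Let $\alpha,\beta>-1$. For all non-negative sequences $f$ and all $n\in\N$,
\[
W_\ast f(n)\sim P_\ast f(n)\sim\M f(n).
\]
\end{propo}

\begin{proof}
By \eqref{eq:poisson}, $P_\ast f\le W_\ast f$. By \eqref{eq:upper} and \eqref{eq:doubling},
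\[
W_tf(n)\le C\sum_{i=0}^\infty e^{-c2^i}\frac{h(n)}{\nu(B(n,\tau))}\sum_{m\in B(n,2^i\tau)}h(m)f(m)\le C\M f(n).
\]
Finally, let $Y\ni n$ be an interval with $t$ points. Then $Y\subset B(n,t)$, and $\nu(B(n,t))\sim\nu(Y)$ by \eqref{eq:vol}. Keeping only $1/8\le u\le1/4$ in \eqref{eq:poisson} and using \eqref{eq:lower}, we obtain $P_tf(n)\ge c\,h(n)\nu(Y)^{-1}\sum_{m\in Y}h(m)f(m)$.
\end{proof}

\section{Weighted inequalities for maximal and variation operators}
\label{sec:max}

An operator is of strong (respectively, weak) type $(p,p)$ for $w$ if it is bounded from $\ell^p(w)$ into $\ell^p(w)$ (respectively, $\ell^{p,\infty}(w)$). It is enough to consider finitely supported sequences. Indeed, since the kernel is positive, monotone convergence then shows that the series defining $W_tf$ converges absolutely for every $f\in\ell^p(w)$, and the inequalities extend by Fatou's lemma.

\begin{thm}
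\label{th:max}
Let $\alpha,\beta>-1$, let $w$ be a weight, and let $T$ be $W_\ast$ or $P_\ast$.
\begin{enumerate}
\item[(a)] If $1<p<\infty$, then $T$ is of strong type $(p,p)$ for $w$ if and only if $w\in A_p^\gamma$.
\item[(b)] If $1\le p<\infty$, then $T$ is of weak type $(p,p)$ for $w$ if and only if $w\in A_p^{\gamma,\ast}$.
\item[(c)] $T$ is never of strong type $(1,1)$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{th:var}
Let $\alpha,\beta>-1$, $2<\rho<\infty$, and let $w$ be a weight.
\begin{enumerate}
\item[(a)] If $1<p<\infty$, then $\V$ is of strong type $(p,p)$ for $w$ if and only if $w\in A_p^\gamma$.
\item[(b)] If $1\le p\le\rho$, then $\V$ is of weak type $(p,p)$ for $w$ if and only if $w\in A_p^{\gamma,\ast}$.
\item[(c)] If $\rho<p<\infty$, then $\V$ is of weak type $(p,p)$ for $w$ if and only if $w\in A_p^\gamma$.
\end{enumerate}
\end{thm}

For power weights the conditions can be made explicit.

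\begin{cor}
\label{cor:power}
Let $w(n)=(n+1)^\delta$ and $1\le p<\infty$. The operators $W_\ast$ and $P_\ast$ are of strong type $(p,p)$ if and only if $p>1$ and
\[
-\left(\alpha+\tfrac12\right)p<\delta+1<\left(\alpha+\tfrac32\right)p.
\]
They are of weak type $(p,p)$ if and only if these inequalities hold, where equality is allowed on the left when $\alpha\ne-1/2$, and on the right when $p=1$.
\end{cor}

\begin{proof}
By \eqref{eq:vol} only the intervals $Y=[0,r-1]$ need to be checked. The two factors in \eqref{eq:Ap} or \eqref{eq:Apstar} are bounded below by multiples of $r^{\gamma+(\delta+1)/p}$ and $r^{\gamma+1-(\delta+1)/p}$, whose product is comparable to $\nu(Y)$. So the condition holds precisely when both lower bounds give the true order. For the first factor this means $\gamma p+\delta+1>0$, with equality allowed for the weak norm if $\gamma\ne0$. For the second it means $\delta+1<(\gamma+1)p$, with equality allowed if $p=1$.
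\end{proof}

If $\alpha\ge-1/2$, then $h(n)h(m)/\nu(Y)\le C/|Y|$ for $n,m\in Y$, so $\M$ is dominated by the Hardy--Littlewood operator. We recover the $A_p(\N)$ bounds for $W_\ast$, $P_\ast$, and $\V$ of \cite{ACL,BD}, now for every $\beta>-1$. For $\alpha>-1/2$ there are more admissible weights, such as $(n+1)^{-1}$. For $\alpha<-1/2$ the $A_p(\N)$ bounds are false. In that case, even without weights, the strong type holds only for
\[
\frac{2}{2\alpha+3}<p<\frac{2}{|2\alpha+1|}.
\]
At the right endpoint $W_\ast$ and $P_\ast$ are of weak type, while $\V$ is of weak type if and only if $\rho\ge2/|2\alpha+1|$.

The proofs use a splitting into local and global parts, as in \cite{BHNV,BCFR}. For $j\in\N$, let
\[
\Delta_j=\{n:2^j\le n+1<2^{j+1}\},\qquad X_j=\bigcup_{|k-j|\le1}\Delta_k,\qquad Y_j=\bigcup_{k\le j}\Delta_k,
\]
and
\[
w_j=w(\Delta_j),\qquad u_j=2^{j\gamma p}w_j,\qquad F_j=2^{-j}\sum_{m\in\Delta_j}|f(m)|.
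\]
For $n\in\Delta_j$ and $1\le q\le\infty$, we define
\[
Hf(n)=\sum_{k\le j}2^{(k-j)(\gamma+1)}F_k,\qquad U_qf(n)=\big\|\{2^{(j-k)\gamma}F_k\}_{k\ge j}\big\|_{\ell^q}.
\]
Note that $U_qf$ decreases as $q$ increases. The next two lemmas are proved in Section~\ref{sec:tech}.

\begin{lem}
\label{lem:dyadic}
Let $1\le p<\infty$ and $w\in A_p^{\gamma,\ast}$.
\begin{enumerate}
\item[a)] The weight $w$ satisfies Muckenhoupt's $A_p$ condition on the subintervals of $X_j$, uniformly in $j$. Moreover, $u_k\le Cu_j$ for $k\le j$.
\item[b)] The operators $H$ and $U_p$ are of weak type $(p,p)$, and $H$ is of strong type $(p,p)$ if $p>1$.
\item[c)] We have $w\in A_p^\gamma$ if and only if there is an integer $Q\ge1$ such that $u_{j+Q}\ge2u_j$ for all $j$. In this case $U_1$ is of strong type $(p,p)$.
\end{enumerate}
\end{lem}

\begin{lem}
\label{lem:var}
Let $j\in\N$.
\begin{enumerate}
\item[a)] If $n,m\in X_j$ and $d=|n-m|$, then
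\[
\int_0^\infty|\partial_tK_t(n,m)|\,dt\le\frac{C}{1+d},\qquad\int_0^\infty|\partial_t(K_t(n+1,m)-K_t(n,m))|\,dt\le\frac{C}{(1+d)^2}.
\]
\item[b)] If $n\in\Delta_j$, $m\in\Delta_k$, $k\ge j+2$, and $2^i\le\tau<2^{i+1}$, where $\tau=1+\sqrt t$, then
\[
K_t(n,m)+\tau^2|\partial_tK_t(n,m)|\le C2^{-k}2^{(j-k)\gamma}2^{-\varepsilon|k-i|}.
\]
\item[c)] If $n\in\Delta_j$, then $\V(f\chi_{\N\setminus X_j})(n)\le C(Hf(n)+U_\rho f(n))$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:max}]
By Proposition~\ref{propo:point} we may replace $T$ by $\M$. For each interval $Y$,
\[
\M f\ge\frac{h\chi_Y}{\nu(Y)}\sum_{m\in Y}h(m)|f(m)|,
\]
and the supremum of the last sum over $\|f\|_{\ell^p(w)}=1$ is $\|hw^{-1}\chi_Y\|_{\ell^{p'}(w)}$. This gives the necessity in (a) and (b).

For the sufficiency, let $n\in\Delta_j\cap Y$. If $Y\subset X_j$, then $h$ is comparable to a constant on $Y$. The corresponding term in $\M f(n)$ is then at most $CM_jf(n)$, where $M_j$ is the Hardy--Littlewood operator of the interval $X_j$. Otherwise, let $i\ge j$ be the least index with $Y\subset Y_i$. Then $Y\supset\Delta_{i-1}$, so $\nu(Y)\sim2^{i(2\gamma+1)}$, and the term is at most
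\[
C2^{j\gamma-i(2\gamma+1)}\sum_{k\le i}2^{k(\gamma+1)}F_k\le CHf(n)+C\sum_{j<k\le i}2^{(k-i)(2\gamma+1)}2^{(j-k)\gamma}F_k.
\]
As $2\gamma+1>0$, we conclude that
\[
\M f(n)\le C\big(M_jf(n)+Hf(n)+U_\infty f(n)\big),\qquad n\in\Delta_j.
\]
By Lemma~\ref{lem:dyadic}~a) and Muckenhoupt's theorem \cite{Muckenhoupt}, the operators $M_j$ are uniformly of weak type $(p,p)$ on $X_j$, and of strong type if $p>1$. These bounds can be added in $j$, because the sets $X_j$ have bounded overlap. Parts b) and c) of the same lemma take care of $H$ and $U_\infty$.

To prove (c), let $m$ be a point where $w$ attains its minimum on $\Delta_j$, and let $f=\chi_{\{m\}}$. Then $\M f(n)\ge c/(1+|n-m|)$ on $\Delta_j$. Hence $\|\M f\|_{\ell^1(w)}\ge cj\|f\|_{\ell^1(w)}$, and $j$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:var}]
We need two known results. First, the $\rho$-variation, $\rho>2$, of a bounded analytic semigroup of positive contractions on $L^2$ is bounded on $L^2$ \cite[Corollary~4.5]{LX}. As in \cite{BD}, this shows that $\V$ is bounded on $\ell^2$.

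Second, consider a linear operator on a space of homogeneous type, bounded from $L^2$ into $L^2_E$ for a Banach space $E$, whose kernel satisfies the standard size and Lipschitz estimates. Such an operator is bounded from $L^p(w)$ into $L^p_E(w)$ for $1<p<\infty$ and $w\in A_p$, and is of weak type $(1,1)$ for $w\in A_1$. The bounds depend only on $p$ and on the constants in these hypotheses; see \cite{RT} and \cite[Section~6]{Lorist}.

We apply this on $X_j$, with the counting measure, to $f\mapsto\{W_tf\}_{t>0}$. Here $E$ is the space of functions of finite $\rho$-variation modulo constants. Since $\|g\|_E\le\int_0^\infty|g'|$, the kernel estimates follow from Lemma~\ref{lem:var}~a), by telescoping and symmetry. Thus, if $w\in A_p^{\gamma,\ast}$, the operators $f\mapsto\chi_{X_j}\V(f\chi_{X_j})$ are uniformly of weak type $(p,p)$, and of strong type if $p>1$. We add these bounds in $j$ and use Lemmas~\ref{lem:var}~c) and~\ref{lem:dyadic}, with $U_\rho\le U_1$ in (a) and (c), and $U_\rho\le U_p$ in (b). This proves the sufficiency in all three parts.

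Since $W_\ast f\le|f|+\V f$, the necessity in (a) and (b) follows from Theorem~\ref{th:max}. For the same reason, the weak type in (c) implies $w\in A_p^{\gamma,\ast}$. Suppose that $w\notin A_p^\gamma$, and let $S,q\ge1$ be integers. By Lemma~\ref{lem:dyadic}~c) there is $j$ with $u_{j+2Sq}<2u_j$. By part a) of that lemma, $u_k\le Cu_j$ for $k\le j+2Sq$, with $C$ independent of $S$ and $q$. Put
\[
k_r=j+2Sr,\qquad f=\sum_{r=1}^q2^{k_r\gamma}\chi_{\Delta_{k_r}},
\]
so that $\|f\|_{\ell^p(w)}^p\le Cqu_j$. For $n\in\Delta_j$ and $1\le r\le q$, \eqref{eq:lower} and Lemma~\ref{lem:var}~b) give
\begin{align*}
W_tf(n)&\ge c2^{j\gamma}&&\text{if }1+\sqrt t=2^{k_r},\\
W_tf(n)&\le C2^{-\varepsilon S}2^{j\gamma}&&\text{if }1+\sqrt t=2^{k_r+S}.
\end{align*}
Fixing $S$ large, we get $\V f\ge cq^{1/\rho}2^{j\gamma}$ on $\Delta_j$. The weak type inequality then yields $q^{p/\rho}u_j\le Cqu_j$, which is impossible for large $q$ because $p>\rho$.
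\end{proof}

\section{Technical results}
\label{sec:tech}

We begin with an auxiliary lemma on the polynomials and on the diagonal of the resolvent.

\begin{lem}
\label{lem:aux}
Assume \eqref{eq:H}.
\begin{enumerate}
\item[a)] For $k\in\N$ and $x\in\mathbb{R}$, we have $|p_k(x)/\varphi_k-1|\le e^{Ck^2|x-1|}-1$. If $x\ge1$, then $p_k(x)\ge\varphi_k$.
\item[b)] For each fixed $c_0>0$, we have $G_{1+\lambda}(n,n)\sim(\lambda(\lambda+2))^{-1/2}$ whenever $(n+1)\sqrt\lambda\ge c_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q_k=p_k(x)/\varphi_k$, so that $q_0=1$. The Christoffel--Darboux formula reads
\[
a_k\varphi_k\varphi_{k+1}(q_{k+1}-q_k)=(x-1)\sum_{j\le k}\varphi_j^2q_j.
\]
Hence $q_k$ is non-decreasing if $x\ge1$. In general, by \eqref{eq:vol},
\[
|q_{k+1}-q_k|\le C|x-1|(k+1)\max_{j\le k}|q_j|,
\]
and a) follows by induction.

For b) we use the variational formula
\[
G_{1+\lambda}(n,n)^{-1}=\min\{\lambda\|f\|_{\ell^2}^2+\mathcal{E}(f):f(n)=1\}.
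\]
The minimum lies between $\lambda$ and $\lambda+1-b_n$, which settles the case $\lambda\ge1$. For $\lambda<1$, let $S=\lceil\lambda^{-1/2}\rceil$, so that $S\le C(n+1)$. By \eqref{eq:form} and \eqref{eq:vol}, the sequence
\[
f(k)=\frac{\varphi_k}{\varphi_n}\max\left\{1-\frac{|k-n|}S,0\right\}
\]
has $\|f\|_{\ell^2}^2\le CS$ and $\mathcal{E}(f)\le C/S$. So the minimum is at most $C\sqrt\lambda$. Conversely, for any $f$ with $f(n)=1$, the sequence $g=f/\varphi$ satisfies
\[
g(n)^2\le\frac2S\sum_{k=n}^{n+S-1}g(k)^2+2S\sum_{k=n}^{n+S-1}(g(k+1)-g(k))^2.
\]
Since $\varphi_k\sim\varphi_n$ for $n\le k\le n+S$, this gives $1\le C\lambda^{-1/2}(\lambda\|f\|_{\ell^2}^2+\mathcal{E}(f))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:res}]
Let $J_k$ be the matrix obtained by deleting the first $k$ rows and columns of $J$. Then $J_k\le I$. Put
\[
r_k(z)=a_{k-1}(z-J_k)^{-1}(0,0),\qquad k\ge1.
\]
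For $k>n$, the sequence $\{G_z(n,k+i)\}_{i\ge0}$ is in $\ell^2$, and $z-J_k$ maps it to $a_{k-1}G_z(n,k-1)e_0$, where $e_0=\chi_{\{0\}}$. Therefore $G_z(n,k)=r_k(z)G_z(n,k-1)$, which is the usual first passage factorization for birth and death processes \cite{KM}. It gives
\begin{equation}
\label{eq:factor}
\Phi(z)=G_z(n,\ell)\prod_{k=\ell+1}^me^\zeta r_k(z).
\end{equation}

We first estimate the product, for $\RE z\ge1+\lambda/2$. Write $J_k=J^0+D_k$, where $J^0$ has entries $a_n=1/2$ and $b_n=0$. Then $\|D_k\|\le Ck^{-2}$ by \eqref{eq:H}. The vector $v=(z-J^0)^{-1}e_0$ is given by $v(i)=2e^{-(i+1)\zeta}$. Since $\cosh\sigma\ge1+\lambda/2$,
\[
\|v\|_{\ell^2}^2=\frac{4e^{-2\sigma}}{1-e^{-2\sigma}}\le\frac{Ce^{-2\sigma}}{\eta}.
\]
Applying the resolvent identity twice, and using $\|(z-J_k)^{-1}\|\le2/\lambda$, we obtain
\[
|(z-J_k)^{-1}(0,0)-2e^{-\zeta}|\le\|v\|_{\ell^2}^2\left(\|D_k\|+\frac{2\|D_k\|^2}{\lambda}\right).
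\]
For $k\ge\ell+1\ge R\ge1/(2\eta)$ we have $k^{-2}\le2\lambda$. Together with $2a_{k-1}=1+O(k^{-2})$, this yields
\[
|e^\zeta r_k(z)-1|\le\frac{C}{\eta k^2},\qquad\text{so}\qquad\sum_{k\ge R}|e^\zeta r_k(z)-1|\le C.
\]
Thus the product in \eqref{eq:factor} is bounded. At $z=1+\lambda$, Jensen's inequality gives $e^\xi r_k(z)\ge a_{k-1}e^\xi/(z-b_k)\ge c$. Hence $\log(e^\xi r_k)\ge-C|e^\xi r_k-1|$, and the product is also bounded below at this point.

It remains to estimate the first factor. As $K_t$ is positive, $|G_z(n,\ell)|\le G_{1+\lambda/2}(n,\ell)$. So it suffices to see that, for $\lambda/2\le s\le\lambda$,
\[
G_{1+s}(n,\ell)=\frac{p_n(1+s)}{p_\ell(1+s)}\,G_{1+s}(\ell,\ell)\sim\frac{h(n)}{h(\ell)\sinh\xi}.
\]
The equality holds because $G_{1+s}(k,\ell)$ satisfies the three-term recurrence for $k<\ell$. We have $(\ell+1)\sqrt s\ge R\sqrt{\lambda/2}\ge1/2$, so $G_{1+s}(\ell,\ell)\sim1/\sinh\xi$ by Lemma~\ref{lem:aux}~b). If $\ell=n$ we are done. If $\ell=R-1>n$, then $\eta\le1/2$, so $\lambda\le2/3$ and $\ell^2s\le\lambda+2\le3$. Then Lemma~\ref{lem:aux}~a) gives $p_k(1+s)\sim h(k)$ for $k\le\ell$.
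\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diag}]
Let $N=n+1$ and $\psi(\lambda)=\int_{[1-\lambda,1]}p_n^2\,d\mu$. We claim that
\begin{equation}
\label{eq:spectral}
\psi(\lambda)\le C\sqrt\lambda\left(1+\frac1{N\sqrt\lambda}\right)^{-2\gamma},\qquad\lambda>0.
\end{equation}
By Lemma~\ref{lem:aux}~a), there is $c_0>0$ such that $1/2\le p_k(x)/\varphi_k\le3/2$ whenever $k^2|x-1|\le c_0^2$. If $N\sqrt\lambda\ge c_0$, then $\psi(\lambda)\le2\lambda G_{1+\lambda}(n,n)\le C\sqrt\lambda$ by part b) of that lemma.

Otherwise, let $S=\lfloor c_0/\sqrt\lambda\rfloor\ge N$ and $V=\sum_{k<S}\varphi_k^2\sim\lambda^{-\gamma-1/2}$. The polynomial $\sum_{k<S}\varphi_kp_k$ has squared norm $V$ in $L^2(\mu)$ and is at least $V/2$ on $[1-\lambda,1]$. Hence $\mu([1-\lambda,1])\le4/V$, and
\[
\psi(\lambda)\le9\varphi_n^2/V\le CN^{2\gamma}\lambda^{\gamma+1/2}.
\]
This proves \eqref{eq:spectral}. Finally,
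\[
K_t(n,n)=\int_0^\infty e^{-s}\psi(s/t)\,ds\le\frac{C}{\sqrt t}\left(1+\frac{\sqrt t}N\right)^{-2\gamma}\int_0^\infty e^{-s}(s^{1/2}+s^{\gamma+1/2})\,ds.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
Let $N=n+1$, $M=m+1$, and $d=|n-m|$. The first factor in \eqref{eq:kernel} is comparable to $h(n)h(m)(NM+\tau^2)^{-\gamma}$, and
\[
\frac12\left(1+\frac d\tau\right)^{-2}\le\frac{NM+\tau^2}{(N+\tau)^2}\le\left(1+\frac d\tau\right)^2.
\]
With \eqref{eq:vol} and \eqref{eq:bessel-near}, this gives \eqref{eq:lower}. Taking $s=1/\tau$ in \eqref{eq:bessel}, we get $e^{-t}I_d(t)\le C\tau^{-1}e^{-d/\tau}$, and \eqref{eq:upper} follows for $i=0$.

For $t\le1$, the cases $i=1,2$ follow from $\partial_tW_t=(J-I)W_t$, since $J$ is tridiagonal with bounded entries. Let $t\ge1$ and $g(s)=K_s(n,m)$ for $t\le s\le2t$. Then
\[
M_0:=\sup|g|\le C\Gamma_t(n,m)e^{-cd/\tau}.
\]
By the spectral representation and the Cauchy--Schwarz inequality,
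\[
M_3:=t^3\sup|g'''|\le C\big(K_{t/2}(n,n)K_{t/2}(m,m)\big)^{1/2}\le C\Gamma_t(n,m)(1+d/\tau)^{|\gamma|}.
\]
The Landau--Kolmogorov inequality on $[t,2t]$ states that $t^i|g^{(i)}(t)|\le C(M_0+M_0^{1-i/3}M_3^{i/3})$ for $i=1,2$. This gives \eqref{eq:upper}, with a smaller $c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dyadic}]
We shall use an elementary fact: a positive sequence with $\sum_{k\le j}x_k\le Cx_j$ for all $j$ satisfies $x_k\le C2^{-c(j-k)}x_j$ for $k\le j$. Indeed, its partial sums grow geometrically.

a) On $X_j$ we have $h\sim2^{j\gamma}$. So, for $Y\subset X_j$, both \eqref{eq:Ap} and \eqref{eq:Apstar} are equivalent to the Muckenhoupt condition
\[
w(Y)^{1/p}\|w^{-1}\chi_Y\|_{\ell^{p'}(w)}\le C|Y|.
\]
Together with H\"older's inequality, this gives $\|w^{-1}\chi_{\Delta_j}\|_{\ell^{p'}(w)}\sim2^jw_j^{-1/p}$ and
\begin{equation}
\label{eq:F}
\sum_jF_j^pw_j\le C\|f\|_{\ell^p(w)}^p.
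\end{equation}
Put $y_j=2^{j(\gamma+1)}w_j^{-1/p}$. Then $\nu(Y_j)\sim u_j^{1/p}y_j$, and
\[
\|h\chi_{Y_j}\|_{\ell^{p,\infty}(w)}\ge c\max_{k\le j}u_k^{1/p},\qquad\|hw^{-1}\chi_{Y_j}\|_{\ell^{p'}(w)}\sim\|\{y_k\}_{k\le j}\|_{\ell^{p'}}\ge y_j.
\]
Hence \eqref{eq:Apstar} for $Y_j$ implies
\begin{equation}
\label{eq:two}
\|h\chi_{Y_j}\|_{\ell^{p,\infty}(w)}^p\le Cu_j,\qquad\|\{y_k\}_{k\le j}\|_{\ell^{p'}}\le Cy_j.
\end{equation}
In particular, $u_k\le Cu_j$ for $k\le j$.

b) These are discrete weighted Hardy inequalities of the type studied in \cite{AM}, and we give direct proofs. On $\Delta_j$,
\[
w_j^{1/p}Hf=\sum_{k\le j}\frac{y_k}{y_j}\,w_k^{1/p}F_k.
\]
If $p>1$, then \eqref{eq:two} gives $y_k/y_j\le C2^{-c(j-k)}$. The strong type of $H$ follows from Young's inequality and \eqref{eq:F}.

If $p=1$, let $x_j=2^{j(\gamma+1)}$. By \eqref{eq:two}, $w_j\sim x_jv_j$, where $v_j=\sup_{i\ge j}1/y_i$ is non-increasing. The level set $\{Hf>s\}$ is the union of the blocks $\Delta_j$ with $j\in\Omega=\{j:sx_j<\sum_{k\le j}x_kF_k\}$. Considering the largest element of $\Omega\cap[0,r]$, we see that
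\[
s\sum_{j\in\Omega,\,j\le r}x_j\le C\sum_{k\le r}x_kF_k,\qquad r\in\N.
\]
As $v$ is non-increasing, summation by parts gives $s\sum_{j\in\Omega}x_jv_j\le C\sum_kx_kv_kF_k$. By \eqref{eq:F}, this is the weak type $(1,1)$.

For $U_p$, now let $x_j=2^{-j\gamma p}$, so that $w_j=x_ju_j$. The level set $\{U_pf>s\}$ corresponds to the finite set $\Omega=\{j:s^px_j<\sum_{k\ge j}x_kF_k^p\}$. If $\gamma>0$, considering the smallest element of $\Omega\cap[r,\infty)$, we get
\[
s^p\sum_{j\in\Omega,\,j\ge r}x_j\le C\sum_{k\ge r}x_kF_k^p,\qquad r\in\N.
\]
Summation by parts against the non-decreasing sequence $\max_{i\le j}u_i\sim u_j$ gives $s^p\sum_{j\in\Omega}w_j\le C\sum_kw_kF_k^p$. If $\gamma\le0$, then $h\ge c2^{j\gamma}$ on $Y_j$, so $w(Y_j)\le Cw_j$ by \eqref{eq:two}. With $j=\max\Omega$,
\[
s^pw(\{U_pf>s\})\le Cs^px_ju_j\le C\sum_{k\ge j}x_ku_jF_k^p\le C\sum_kw_kF_k^p.
\]
In both cases \eqref{eq:F} yields the weak type.

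c) We have $\|h\chi_{Y_j}\|_{\ell^p(w)}^p\sim\sum_{k\le j}u_k$. So, given \eqref{eq:two}, condition \eqref{eq:Ap} holds for the intervals $Y_j$ if and only if $\sum_{k\le j}u_k\le Cu_j$. By a) and the elementary fact, this is equivalent to the existence of $Q$. No other intervals need to be checked: each one is contained either in some $X_j$, or in some $Y_j$ of comparable $\nu$-measure. Finally, on $\Delta_j$,
\[
w_j^{1/p}U_1f=\sum_{k\ge j}(u_j/u_k)^{1/p}w_k^{1/p}F_k,
\]
and $u_j/u_k\le C2^{-c(k-j)}$ when $w\in A_p^\gamma$. Young's inequality and \eqref{eq:F} complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
We integrate \eqref{eq:upper}, using $dt\le2\tau\,d\tau$. With $d=|n-m|$, we apply the upper bound in \eqref{eq:doubling} for $\tau\le1+d$ and the lower one for $\tau\ge1+d$. The result is that, for all $n,m\in\N$,
\begin{equation}
\label{eq:int}
\int_0^\infty|\partial_t^iK_t(n,m)|\,dt\le C\frac{h(n)h(m)}{(1+d)^{2i-2}\,\nu(B(n,1+d))},\qquad i=1,2.
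\end{equation}

a) Fix $m\in X_j$. Let $g_k(t)=K_t(k,m)$ and $\|g\|=\int_0^\infty|g'|$. For $k+1\sim2^j$, \eqref{eq:int} and \eqref{eq:vol} give
\[
\|g_k\|\le C(1+|k-m|)^{-1},\qquad\|g_k'\|\le C(1+|k-m|)^{-3}.
\]
This proves the first estimate, and also the second one when $d\le1$. For $k\ge1$, the heat equation can be written as
\[
g_{k+1}-2g_k+g_{k-1}=2g_k'-(2a_{k-1}-1)g_{k-1}-2b_kg_k-(2a_k-1)g_{k+1}.
\]
Since $1+|k-m|\le C(k+1)$ in our range, \eqref{eq:H} implies
\[
\|g_{k+1}-2g_k+g_{k-1}\|\le C(1+|k-m|)^{-3}.
\]
For $d\ge2$, take $S=\lfloor d/2\rfloor$. Every $k\in[n,n+S]$ satisfies $k+1\sim2^j$ and $|k-m|\ge d/2$. Therefore
\[
\|g_{n+1}-g_n\|\le\frac{\|g_{n+S}-g_n\|}{S}+\sum_{n<k<n+S}\|g_{k+1}-2g_k+g_{k-1}\|\le\frac C{d^2}.
\]

b) Here $d\sim2^k$ and $h(n)h(m)/\nu(B(n,2^k))\sim2^{-k}2^{(j-k)\gamma}$. By \eqref{eq:doubling},
\[
\frac{\nu(B(n,2^k))}{\nu(B(n,2^i))}\,e^{-c2^{k-i}}\le C2^{-\varepsilon|k-i|},
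\]
and the estimate follows from \eqref{eq:upper}.

c) If $m\in\Delta_k$ with $k\le j-2$, then $d\sim2^j$. So \eqref{eq:int} bounds $\int_0^\infty|\partial_tK_t(n,m)|\,dt$ by $C2^{-k}2^{(k-j)(\gamma+1)}$, and these points contribute at most $CHf(n)$. For the remaining ones, let
\[
g(t)=\sum_{k\ge j+2}\sum_{m\in\Delta_k}K_t(n,m)f(m),\qquad T_i=\{t>0:2^i\le1+\sqrt t<2^{i+1}\}.
\]
By b),
\[
\omega_i:=\sup_{T_i}|g|+\int_{T_i}|g'|\le C\sum_{k\ge j+2}2^{-\varepsilon|k-i|}2^{(j-k)\gamma}F_k.
\]
For any increasing sequence of times, the absolute values of the increments of $g$ inside $T_i$ add up to at most $\omega_i$. An increment from $T_i$ to a different $T_{i'}$ is at most $\omega_i+\omega_{i'}$, and each index occurs in at most two increments of this kind. So the $\rho$-variation of $g$ is at most $C\|\omega\|_{\ell^\rho}$. By Young's inequality, this is at most $CU_\rho f(n)$.
\end{proof}

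\begin{thebibliography}{99}

\bibitem{AK}
K. F. Andersen and R. A. Kerman, Weighted norm inequalities for generalized Hankel conjugate transformations, \emph{Studia Math.} \textbf{71} (1981), 15--26.

\bibitem{AM}
K. F. Andersen and B. Muckenhoupt, Weighted weak type Hardy inequalities with applications to Hilbert transforms and maximal functions, \emph{Studia Math.} \textbf{72} (1982), 9--26.

\bibitem{ACL}
A. Arenas, \'O. Ciaurri, and E. Labarga, Discrete harmonic analysis associated with Jacobi expansions I: the heat semigroup, arXiv:1806.00056.

\bibitem{BCFR}
J. J. Betancor, A. J. Castro, J. C. Fari\~na, and L. Rodr\'{\i}guez-Mesa, Discrete harmonic analysis associated with ultraspherical expansions, \emph{Potential Anal.} \textbf{53} (2020), 523--563.

\bibitem{BD}
J. J. Betancor and M. De Le\'on-Contreras, Variation and oscillation for semigroups associated with discrete Jacobi operators, arXiv:2302.01698.

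\bibitem{BHNV}
J. J. Betancor, E. Harboure, A. Nowak, and B. Viviani, Mapping properties of fundamental operators in harmonic analysis related to Bessel operators, \emph{Studia Math.} \textbf{197} (2010), 101--140.

\bibitem{CGRTV}
\'O. Ciaurri, T. A. Gillespie, L. Roncal, J. L. Torrea, and J. L. Varona, Harmonic analysis associated with a discrete Laplacian, \emph{J. Anal. Math.} \textbf{132} (2017), 109--131.

\bibitem{Delmotte}
T. Delmotte, Parabolic Harnack inequality and estimates of Markov chains on graphs, \emph{Rev. Mat. Iberoamericana} \textbf{15} (1999), 181--232.

\bibitem{KM}
S. Karlin and J. McGregor, The classification of birth and death processes, \emph{Trans. Amer. Math. Soc.} \textbf{86} (1957), 366--400.

\bibitem{LX}
C. Le Merdy and Q. Xu, Strong $q$-variation inequalities for analytic semigroups, \emph{Ann. Inst. Fourier} \textbf{62} (2012), 2069--2097.

\bibitem{LLLS}
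J. Li, C.-W. Liang, F. Y.-H. Lin, and C.-Y. Shen, Muckenhoupt-type weights and the intrinsic structure in Bessel setting, arXiv:2304.07986.

\bibitem{Lorist}
E. Lorist, On pointwise $\ell^r$-sparse domination in a space of homogeneous type, \emph{J. Geom. Anal.} \textbf{31} (2021), 9366--9405.

\bibitem{Muckenhoupt}
B. Muckenhoupt, Weighted norm inequalities for the Hardy maximal function, \emph{Trans. Amer. Math. Soc.} \textbf{165} (1972), 207--226.

\bibitem{MW}
B. Muckenhoupt and R. L. Wheeden, Some weighted weak-type inequalities for the Hardy--Littlewood maximal function and the Hilbert transform, \emph{Indiana Univ. Math. J.} \textbf{26} (1977), 801--816.

\bibitem{NSS}
A. Nowak, P. Sj\"ogren, and T. Z. Szarek, New sharp bounds for the Jacobi heat kernel via an extension of the Dijksma--Koornwinder formula, arXiv:2402.08800.

\bibitem{NIST}
F. W. J. Olver, D. W. Lozier, R. F. Boisvert, and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

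\bibitem{Paltsev}
B. V. Pal'tsev, On two-sided estimates, uniform with respect to the real argument and index, for modified Bessel functions, \emph{Math. Notes} \textbf{65} (1999), 571--581.

\bibitem{RT}
F. J. Ruiz and J. L. Torrea, Vector-valued Calder\'on--Zygmund theory and Carleson measures on spaces of homogeneous nature, \emph{Studia Math.} \textbf{88} (1988), 221--243.

\bibitem{Sweeting}
B. Sweeting, On those weights satisfying a weak-type inequality for the maximal operator and fractional maximal operator, arXiv:2410.04031.

\bibitem{Szego}
G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
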